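\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Folding median graphs with right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Genevois, Guerch, and Tessera according to which a parallel-preserving map between median graphs is a sequence of \emph{foldings} and \emph{swellings} followed by an isometric embedding. The two operations are obtained at once, by adding relations to the right-angled Coxeter group generated by the hyperplanes. The proof is equivariant, treats median and convex hulls together, and needs no countability assumption.
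\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Stallings \cite{Sta} showed that a morphism between trees can be made injective by repeatedly identifying adjacent edges. Versions of this process are now available for cube complexes \cite{BL,BKL} and for right-angled Coxeter groups \cite{DL}. For median graphs, Genevois, Guerch, and Tessera \cite{GGT} introduced two operations, each characterised by a universal property.

\medskip \noindent
Let $X$ be a median graph and $\mathcal{P}$ a collection of pairs of hyperplanes in contact. The \emph{folding of $X$ relative to $\mathcal{P}$} is a parallel-preserving map $\zeta : X \to Z$ to a median graph such that $\zeta(A)=\zeta(B)$ for all $\{A,B\} \in \mathcal{P}$, and such that every map $\psi : X \to Y$ with these properties equals $\xi \circ \zeta$ for a unique parallel-preserving $\xi : Z \to Y$. When the pairs in $\mathcal{P}$ are tangent, the \emph{swelling of $X$ relative to $\mathcal{P}$} is defined in the same way, asking that $\zeta(A)$ and $\zeta(B)$ be transverse instead of equal. Both are unique up to a unique isomorphism, but their existence is not obvious, and proving it takes up a large part of \cite{GGT}.

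\medskip \noindent
Our starting point is that they have a simple description. Let $W_X$ be the right-angled Coxeter group with one generator for each hyperplane of $X$, in which transverse hyperplanes commute. Once a basepoint is chosen, reading the hyperplanes crossed by a path defines a map from $X$ to $W_X$.

\begin{thm}\label{thm:Exist}
Let $X$ be a median graph and $\mathcal{P}$ a collection of pairs of hyperplanes in contact (resp.\ of tangent hyperplanes). The folding (resp.\ swelling) of $X$ relative to $\mathcal{P}$ exists. It is the convex hull of the image of $X$ in the Cayley graph of the right-angled Coxeter group obtained from $W_X$ by adding the relations $A=B$ (resp.\ $AB=BA$) for $\{A,B\} \in \mathcal{P}$.
\end{thm}

\noindent
In this model there is no medianness to verify, because a convex subgraph of a median graph is median. The universal property is inherited from that of a quotient group. We then deduce the main theorem of \cite{GGT}, namely Theorem~1.3 there, in the equivariant form of its Theorems~5.1 and~5.4. Our graphs may have any cardinality.

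\begin{thm}\label{thm:Main}
Let $G$ be a group acting on median graphs $X$ and $Y$, and let $\psi : X \to Y$ be a $G$-equivariant parallel-preserving map. Let $H$ be either the median hull or the convex hull of $\psi(X)$ in $Y$. There is a sequence
$$X=Z_0 \to Z_1 \to Z_2 \to \cdots$$
of $G$-equivariant foldings and swellings, with direct limit $\eta : X \to Z$, and a $G$-equivariant isometric embedding $\iota : Z \to Y$ such that $\psi=\iota \circ \eta$ and $\iota(Z)=H$.
\end{thm}

\noindent
To prove it, we regard $\psi$ as a map to $H$, and we alternately fold everything that can be folded and swell everything that can be swelled. In the limit the map is locally convex, and this forces it to be an isomorphism onto $H$.

\paragraph{Comparison with previous works.} Apart from textbook facts on median graphs and Cayley graphs, recalled in Theorems~\ref{thm:Median} and~\ref{thm:Coxeter}, everything we use is proved below. No result of \cite{GGT} is needed. Several ingredients are classical: the passage from local to global convexity \cite{Che89}, the embedding of a median graph in a right-angled Coxeter group \cite{HW}, and the idea of removing all local defects in a direct limit \cite{DL,BKL}. Section~\ref{section:Comparison} says what is borrowed and what is gained.

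\paragraph{Organisation of the paper.} Section~\ref{section:Prelim} contains the definitions and a convexity criterion. Theorem~\ref{thm:Exist} is proved in Section~\ref{section:Operations}, and Theorem~\ref{thm:Main} in Section~\ref{section:Factor}.

\section{Preliminaries}\label{section:Prelim}

\paragraph{Parallelism.} Graphs are simplicial, and a \emph{morphism} sends vertices to vertices and edges to edges. A \emph{square} is a $4$-cycle. An \emph{angle} is a pair of distinct edges with a common endpoint; it \emph{spans} any square containing it. \emph{Parallelism} is the equivalence relation on edges generated by being opposite in a square, and its classes are the \emph{hyperplanes}. A morphism $\psi$ is \emph{parallel-preserving} if it maps each hyperplane $J$ into a hyperplane, which is then denoted by $\psi(J)$.

\medskip \noindent
Two hyperplanes are \emph{in contact} if some angle has one edge in each of them. They are \emph{transverse} if some such angle spans a square, and \emph{tangent} if they are in contact but not transverse. We say that two hyperplanes \emph{commute} if they are equal or transverse.

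\paragraph{Median geometry.} A connected graph is \emph{median} if, for any three vertices $x,y,z$, exactly one vertex $m(x,y,z)$ lies on a geodesic between each two of them. The \emph{median hull} of a subgraph is the smallest induced subgraph that contains it and is stable under $m$. Its \emph{convex hull} is the smallest convex subgraph containing it. The following facts are standard; see \cite{Sag,Che00}.

\begin{thm}\label{thm:Median}
Let $X$ be a median graph.
\begin{itemize}
\item[(i)] $X$ is bipartite, each angle spans at most one square, and filling in the squares of $X$ gives a simply connected complex.
\item[(ii)] Deleting the edges of a hyperplane leaves two components, called \emph{halfspaces}, and these are convex. The geodesics are the paths that cross no hyperplane twice.
\item[(iii)] The two edges of an angle lie in distinct hyperplanes. The angle spans a square if and only if these hyperplanes are transverse.
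\end{itemize}
\end{thm}

\noindent
Item (iii) follows from the other two. An angle $(a,x,b)$ is a geodesic, so its hyperplanes differ. If they are transverse, some vertex $y$ is separated from $x$ by both, and $m(a,b,y)$ completes the square.

\begin{lemma}\label{lem:Squares}
A morphism $\psi$ between median graphs is parallel-preserving if and only if it maps each square onto a square or an edge. In this case it preserves commutation of hyperplanes, and its restriction to a square is determined by its restriction to any angle of that square.
\end{lemma}

\begin{proof}
The condition is sufficient, since opposite edges are then sent to opposite or equal edges. Conversely, suppose that $\psi$ is parallel-preserving and not injective on a square $(a,b,c,d)$, say $\psi(a)=\psi(c)$. The images of $[b,c]$ and $[a,d]$ are parallel and share a vertex, so they coincide by Theorem~\ref{thm:Median}(iii), and the square is mapped onto an edge. Finally, the image of a square is the image of any of its angles if that image is an edge, and is otherwise the unique square spanned by it. This gives the last sentence.
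\end{proof}

\begin{lemma}\label{lem:MedianHull}
In a median graph, the median hull $H$ of a connected subgraph is isometrically embedded. In particular, $H$ is a median graph.
\end{lemma}

\begin{proof}
A halfspace containing two of $x,y,z$ contains $m(x,y,z)$. So a hyperplane separating $m(x,y,z)$ from $m(x,y,z')$ separates $z$ from $z'$, and $m$ is $1$-Lipschitz in each variable. Hence, if a set $V$ of vertices induces a connected subgraph, so does $m(V,V,V) \supset V$. By iteration, $H$ is connected. Given distinct $x,y \in H$, apply $m(x,y,\cdot)$ to a path from $x$ to $y$ in $H$. The first vertex other than $x$ so obtained is a neighbour of $x$ in $H$ that is closer to $y$. By induction on $d(x,y)$, some geodesic from $x$ to $y$ lies in $H$.
\end{proof}

\paragraph{Local convexity.} A morphism is \emph{locally convex} if it sends angles to angles, and if an angle spans a square whenever its image does. The next lemma will be used three times. We emphasise that $Z$ is not assumed to be median.

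\begin{lemma}\label{lem:Local}
A locally convex morphism $f : Z \to Y$ from a connected graph to a median graph is an isometric embedding with convex image.
\end{lemma}

\begin{proof}
Fix $o \in Z$, and write $|\cdot|$ for the distance to $o$ in $Z$ and to $f(o)$ in $Y$. We prove the following by induction on $|z|$.
\begin{itemize}
\item[$(\ast)$] We have $|f(z)|=|z|$, and each neighbour $y$ of $f(z)$ with $|y|<|z|$ is the image of a neighbour of $z$.
\end{itemize}
This is clear for $z=o$. Let $|z|=n \geq 1$ and let $p$ be a neighbour of $z$ with $|p|=n-1$. As $Y$ is bipartite, $|f(z)|$ is $n$ or $n-2$. Suppose it is $n-2$. Applying $(\ast)$ to $p$ gives a vertex $q$ with $f(q)=f(z)$, and we may take $|q|=n-2$ provided the neighbours in $(\ast)$ can be chosen closer to $o$. We therefore prove $(\ast)$ with this extra requirement: \emph{the neighbour of $z$ mapping to $y$ has norm $|z|-1$}. Then $(q,p,z)$ is an angle mapped onto an edge, which is excluded. So $|f(z)|=n$.

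\medskip \noindent
Now let $y$ be a neighbour of $f(z)$ with $|y|=n-1$. If $y=f(p)$ we are done. Otherwise, $u:=m(f(o),y,f(p))$ is a common neighbour of $y$ and $f(p)$ with $|u|=n-2$. By induction, $u=f(q)$ for a neighbour $q$ of $p$ with $|q|=n-2$. The image of the angle $(q,p,z)$ spans the square $(u,f(p),f(z),y)$, so this angle spans a square $(q,p,z,r)$. Since $f$ sends angles to angles, it is injective on this square, whence $f(r)=y$ by Theorem~\ref{thm:Median}(i). As $r$ is adjacent to both $q$ and $z$, we have $|r|=n-1$. This completes the induction.

\medskip \noindent
Since $o$ is arbitrary, $f$ preserves distances. Applying $(\ast)$ repeatedly lifts every geodesic from $f(z)$ to $f(o)$, so $f(Z)$ is convex.
\end{proof}

\begin{cor}\label{cor:Hull}
Let $S_0$ be a connected subgraph of a median graph, and let $S_{k+1}$ be the union of $S_k$ and of all the squares spanned by angles of $S_k$. The convex hull of $S_0$ is $\bigcup_k S_k$.
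\end{cor}

\begin{proof}
A convex subgraph contains the squares spanned by its angles, so the union lies in the convex hull. The union is connected and its inclusion is locally convex, so it is convex by Lemma~\ref{lem:Local}.
\end{proof}

\paragraph{Right-angled Coxeter groups.} For a graph $\Gamma$, finite or not, set
$$W(\Gamma):= \langle\, s \in V(\Gamma) \mid s^2=1 \text{ for all } s, \ st=ts \text{ for adjacent } s,t \,\rangle.$$
Let $C(\Gamma)$ be its Cayley graph, in which $w$ and $ws$ are joined by a single edge, \emph{labelled} by $s$.

\begin{thm}\label{thm:Coxeter}
The graph $C(\Gamma)$ is median. Its squares are the cycles $(w,ws,wst,wt)$ with $s$ and $t$ adjacent in $\Gamma$. In particular, parallel edges have the same label.
\end{thm}

\noindent
This is the familiar fact that the Davis complex is a CAT(0) cube complex \cite{Dav}, whose one-skeleton is therefore median \cite{Che00}. For infinite $\Gamma$, note that $C(\Gamma)$ is the directed union of the convex subgraphs $C(\Lambda)$, with $\Lambda \subset \Gamma$ finite and induced; see also \cite[Proposition~8.2]{Gen}.

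\section{Foldings and swellings}\label{section:Operations}

\subsection{Reading hyperplanes}

\noindent
Let $X$ be a median graph with a basepoint $o$. Suppose that each hyperplane $J$ is given a label $\ell(J) \in V(\Gamma)$, in such a way that transverse hyperplanes have equal or adjacent labels. Define
$$\lambda : X \to C(\Gamma), \qquad \lambda(x):= \ell(J_1) \cdots \ell(J_k),$$
where $J_1, \ldots, J_k$ are the hyperplanes successively crossed by a path from $o$ to $x$. Backtracks and squares read relations of $W(\Gamma)$, so by Theorem~\ref{thm:Median}(i) the choice of path is irrelevant. The map $\lambda$ sends each edge of $J$ to an edge labelled $\ell(J)$, and each square onto a square or an edge.

\medskip \noindent
In particular, we can take for $\Gamma$ the \emph{crossing graph} of $X$, whose vertices are the hyperplanes and whose edges are the transverse pairs, with $\ell(J)=J$. In this case we write $W_X$, $C_X$, and $\lambda_X$.

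\begin{lemma}\label{lem:Embed}
The map $\lambda_X : X \to C_X$ is an isometric embedding with convex image.
\end{lemma}

\begin{proof}
It is locally convex by Theorems~\ref{thm:Median}(iii) and~\ref{thm:Coxeter}, so Lemma~\ref{lem:Local} applies.
\end{proof}

\subsection{The universal property}

\noindent
We construct the two operations together. Fix a median graph $X$, a collection $\mathcal{F}$ of pairs of hyperplanes in contact, and a collection $\mathcal{S}$ of pairs of tangent hyperplanes.

\begin{definition}
A parallel-preserving map $\psi$ from $X$ to a median graph is \emph{admissible} if $\psi(A)=\psi(B)$ for all $\{A,B\} \in \mathcal{F}$, and $\psi(A)$ commutes with $\psi(B)$ for all $\{A,B\} \in \mathcal{S}$.
\end{definition}

\noindent
Let $\ell(J)$ be the class of a hyperplane $J$ under the equivalence relation generated by $\mathcal{F}$. Let $\Gamma$ be the graph on these classes in which distinct classes are adjacent if they have representatives that are transverse or form a pair of $\mathcal{S}$. Thus $W(\Gamma)$ is $W_X$ with the extra relations $A=B$ for $\{A,B\} \in \mathcal{F}$ and $AB=BA$ for $\{A,B\} \in \mathcal{S}$. Let $Z$ be the convex hull of $\lambda(X)$ in $C(\Gamma)$, and let $\zeta : X \to Z$ be the map given by $\lambda$.

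\begin{prop}\label{prop:Universal}
The graph $Z$ is median and $\zeta$ is admissible. Every admissible map $\psi : X \to Y$ equals $\xi \circ \zeta$ for a unique parallel-preserving map $\xi : Z \to Y$.
\end{prop}

\begin{proof}
Being convex in $C(\Gamma)$, the graph $Z$ is median, and $\zeta$ is parallel-preserving by Lemma~\ref{lem:Squares}. Given $\{A,B\}$ in $\mathcal{F}$ or $\mathcal{S}$, choose an angle of $X$ with one edge in $A$ and one in $B$. The images of these edges share a vertex. If $\ell(A)=\ell(B)$, they coincide. Otherwise the pair belongs to $\mathcal{S}$ and the labels are adjacent, so the images span a square of $C(\Gamma)$, which lies in $Z$ by convexity. Hence $\zeta$ is admissible.

\medskip \noindent
Let $\psi : X \to Y$ be admissible. Take $\psi(o)$ as the basepoint of $Y$, and identify $Y$ with the convex subgraph $\lambda_Y(Y)$ of $C_Y$. By admissibility and Lemma~\ref{lem:Squares}, the rule $\ell(J) \mapsto \psi(J)$ defines a homomorphism $\varphi : W(\Gamma) \to W_Y$. Reading labels along paths shows that $\varphi \circ \zeta=\psi$. Since $\varphi$ sends generators to generators, it is a morphism $C(\Gamma) \to C_Y$ that maps each square onto a square or an edge.

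\medskip \noindent
If $\varphi$ maps an angle of a square into $Y$, then it maps the whole square into $Y$. This is clear when the square is mapped onto an edge, and follows from the convexity of $Y$ otherwise. As $\varphi(\zeta(X)) \subset Y$, Corollary~\ref{cor:Hull} gives $\varphi(Z) \subset Y$. So $\xi:=\varphi|_Z$ is a map to $Y$, and it is parallel-preserving by Lemma~\ref{lem:Squares}.

\medskip \noindent
Finally, two parallel-preserving maps $Z \to Y$ that agree on $\zeta(X)$ agree on each square added in Corollary~\ref{cor:Hull}, again by Lemma~\ref{lem:Squares}. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Exist}.]
For the folding, take $\mathcal{F}=\mathcal{P}$ and $\mathcal{S}=\emptyset$. For the swelling, take $\mathcal{F}=\emptyset$ and $\mathcal{S}=\mathcal{P}$. In the second case distinct hyperplanes of $X$ have distinct labels, hence distinct images in $Z$. So $\zeta(A)$ and $\zeta(B)$ are indeed transverse for all $\{A,B\} \in \mathcal{P}$.
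\end{proof}

\begin{remark}
The further properties of the two operations recorded in \cite{GGT} can be read off the labels, although we do not need them. By Corollary~\ref{cor:Hull}, every hyperplane of $Z$ comes from $X$. A folding identifies two hyperplanes exactly when a chain of pairs of $\mathcal{P}$ connects them. A swelling is injective on hyperplanes, so it is an isometric embedding by Theorem~\ref{thm:Median}(ii), and the only new transverse pairs are those of $\mathcal{P}$.
\end{remark}

\subsection{Equivariance}

\begin{cor}\label{cor:Equivariance}
If a group $G$ acts on $X$ and preserves $\mathcal{F}$ and $\mathcal{S}$, then it acts on $Z$ so that $\zeta$ is equivariant. If moreover an admissible map $\psi : X \to Y$ is $G$-equivariant, then so is $\xi : Z \to Y$.
\end{cor}

\begin{proof}
For $g \in G$, the map $\zeta \circ g$ is admissible, so it equals $\bar{g} \circ \zeta$ for a unique parallel-preserving $\bar{g} : Z \to Z$. Uniqueness gives $\bar{1}=\mathrm{id}$ and $\overline{gh}=\bar{g} \circ \bar{h}$. It also gives $\xi \circ \bar{g}=g \circ \xi$, because both sides become the admissible map $\psi \circ g$ when precomposed with $\zeta$.
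\end{proof}

\section{Factorisations through isometric embeddings}\label{section:Factor}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
The hull $H$ is $G$-invariant, and it is an isometrically embedded median subgraph of $Y$ (by Lemma~\ref{lem:MedianHull} in the case of the median hull). By Lemma~\ref{lem:Squares}, $\psi$ is still parallel-preserving as a map $X \to H$. \emph{From now on, hyperplanes and transversality in the target refer to $H$.}

\medskip \noindent
Set $Z_0:=X$ and $\psi_0:=\psi$. Given an equivariant parallel-preserving map $\psi_n : Z_n \to H$, define $Z_n \to Z_{n+1}$ as follows.
\begin{itemize}
\item If $n$ is even, fold all the pairs of hyperplanes in contact whose images under $\psi_n$ are equal.
\item If $n$ is odd, swell all the pairs of tangent hyperplanes whose images under $\psi_n$ are transverse.
\end{itemize}
These collections are $G$-invariant. By Proposition~\ref{prop:Universal} and Corollary~\ref{cor:Equivariance}, the map $Z_n \to Z_{n+1}$ is equivariant, and $\psi_n$ factors through an equivariant parallel-preserving map $\psi_{n+1} : Z_{n+1} \to H$.

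\medskip \noindent
Let $Z$ be the direct limit: its vertex set is the direct limit of the vertex sets of the $Z_n$, and its edges are the images of their edges. It is a connected graph on which $G$ acts, and the $\psi_n$ define an equivariant morphism $\iota : Z \to H$ with $\psi=\iota \circ \eta$.

\medskip \noindent
We claim that $\iota$ is locally convex. Let $\alpha$ be an angle of $Z$. For all large $n$, it is the image of an angle $\alpha_n$ of $Z_n$, and we can arrange that $\alpha_n$ maps to $\alpha_{n+1}$. By Theorem~\ref{thm:Median}(iii), the two hyperplanes of $\alpha_n$ are distinct.
\begin{itemize}
\item Suppose that $\iota(\alpha)$ is a single edge, and take $n$ large and even. The two hyperplanes of $\alpha_n$ are folded, so those of $\alpha_{n+1}$ coincide. This is a contradiction, so $\iota(\alpha)$ is an angle.
\item Suppose that $\iota(\alpha)$ spans a square of $H$, and take $n$ large and odd. The two hyperplanes of $\alpha_n$ are either already transverse or swelled, so those of $\alpha_{n+1}$ commute. Hence $\alpha_{n+1}$ spans a square, by Theorem~\ref{thm:Median}(iii). By Lemma~\ref{lem:Squares}, $\psi_{n+1}$ is injective on this square, so its image in $Z$ is a square spanned by $\alpha$.
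\end{itemize}
This proves the claim. By Lemma~\ref{lem:Local}, $\iota$ embeds $Z$ isometrically onto a convex subgraph of $H$ containing $\psi(X)$. Such a subgraph is stable under the median operation of $Y$, and it is convex in $Y$ if $H$ is. For either choice of hull, minimality gives $\iota(Z)=H$. In particular, $Z$ is median and $\iota : Z \to Y$ is an isometric embedding.
\end{proof}

\begin{remark}
If $X$ is countable, we can arrange that each step involves at most one $G$-orbit of pairs, as in \cite{GGT}. Indeed, the $Z_n$ are then countable, so we can enumerate the angles of each one as it is constructed. Fix a surjection $n \mapsto (i,j)$ from $\mathbb{N}$ to $\mathbb{N}^2$ with $i \leq n$. At step $n$, consider the image in $Z_n$ of the $j$th angle of $Z_i$. If it is an angle whose hyperplanes qualify for folding or swelling, fold or swell the orbit of this pair; otherwise do nothing. Every angle of the limit is considered at some step, which is all that the proof of the claim requires.
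\end{remark}

\section{Comparison with other constructions}\label{section:Comparison}

\paragraph{Comparison with \cite{GGT}.} The two operations, their universal properties, and Theorem~\ref{thm:Main} for countable graphs are due to Genevois, Guerch, and Tessera, as is the idea of replacing the target by the hull. They fold one pair at a time. The naive quotient need not be median, so they develop a theory of submedian graphs, cubulate, and extend maps to the cubulation by transfinite induction. They construct swellings separately, by a gluing whose medianness is checked through generalised orientations, and they reach arbitrary collections of pairs by direct limits. Proposition~\ref{prop:Universal} replaces all of this.

\medskip \noindent
For the factorisation, they bring distant hyperplanes into contact by an induction on their distance, and they give a second argument for the convex hull. Here only hyperplanes in contact are ever examined, and one argument covers both hulls. We do not revisit their finiteness criterion or their applications to subgroups \cite[Sections~5.2 and~6]{GGT}.

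\paragraph{Comparison with \cite{DL} and \cite{BKL}.} The limiting argument of Section~\ref{section:Factor} follows the completions of Dani and Levcovitz, and of Ben-Zvi, Kropholler, and Lyman, who also identify the limit with a convex hull. Their moves identify edges, and identify or attach cubes, so the intermediate complexes need not be nonpositively curved. The moves in Theorem~\ref{thm:Main} must stay among median graphs, and this is what Proposition~\ref{prop:Universal} ensures. Note also that \cite{DL} works over one fixed Coxeter group, whereas for us the group changes at each step.

\paragraph{Other sources.} Lemma~\ref{lem:Local} is a version for morphisms of Chepoi's local convexity criterion \cite{Che89}, and a combinatorial form of the fact that local isometries between CAT(0) cube complexes are convex embeddings. Lemma~\ref{lem:Embed} is the simply connected case of a construction of Haglund and Wise \cite[Section~4]{HW}. Reading hyperplanes with coarser labels, given by the orbits of a group, has been used to construct homomorphisms to right-angled Artin and Coxeter groups; see \cite{GLU}. To our knowledge, the description of foldings and swellings in Theorem~\ref{thm:Exist}, and the resulting proof of their universal properties, are new.

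\end{document}
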